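\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Universality for Planar Graphs via Crossover Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C10 planar graphs, 05C83 graph minors, 05C63 infinite graphs}

\begin{abstract}
Huynh, Mohar, \v{S}\'amal, Thomassen and Wood proved that if a countable graph $U$ has every countable planar graph as a subgraph, then $U$ has an infinite complete minor and a subdivision of each finite complete graph. We give a short proof from first principles. We find a planar gadget with four terminals such that, wherever the gadget appears in $U$, its opposite terminals are joined by two disjoint paths in $U$. A grid filled with this gadget then yields a subdivision of every countable locally finite graph, which implies both conclusions.
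\end{abstract}

\maketitle

\section{Introduction}

Throughout, every graph is simple and countable (possibly finite). The \emph{planar} graphs are those that can be drawn in the plane without crossings. None of them has $K_5$ as a minor. This paper explains why no such restriction survives in a single graph that has all of them as subgraphs.

\subsection{Universality for Planar Graphs}

Say that $U$ \emph{contains} $G$ if $U$ has a subgraph isomorphic to $G$. Settling a problem of Ulam, Pach~\cite{Pach} showed that a graph containing all planar graphs cannot itself be planar. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood~\cite{HMSTW} showed that it must be very far from planar.

\begin{thm}[{\cite[Theorem~1.1]{HMSTW}}]
\label{Main}
Let $U$ be a graph that contains all planar graphs. Then:
\begin{enumerate}[(a)]
\item $U$ has a $K_{\aleph_0}$ minor, and
\item for each $t\in\NN$, some subgraph of $U$ is a subdivision of $K_t$.
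\end{enumerate}
\end{thm}

Our purpose is to give a short, self-contained proof of Theorem~\ref{Main}. Both parts follow from one statement, which we have not seen in the literature.

\begin{thm}
\label{LocallyFinite}
Let $U$ be a graph that contains all planar graphs. Then $U$ contains a subdivision of every locally finite graph.
\end{thm}

Local finiteness cannot be dropped, since $U$ need not contain a subdivision of $K_{\aleph_0}$ \cite[Theorem~1.3]{HMSTW}.

\subsection{Crossover Gadgets}

The idea is as follows. We define uncountably many planar ways to fill a 4-cycle. If two different fillings appear in $U$ on the same 4-cycle, then the first vertex at which they differ produces disjoint paths between the opposite corners. Since $U$ is countable, some filling never appears alone. Every copy of this filling in $U$ therefore lets two paths cross. We place copies of it in the faces of a grid, embed this one planar graph in $U$, and build the desired subdivision edge by edge.

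\subsection{Related Work}

The proof in \cite{HMSTW} embeds uncountably many isoperimetric triangulations in $U$, passes to a limit, and shows that a component of the limit is a triangulation with infinitely many disjoint `jumps'. There is no control over where the jumps lie. Turning them into crossings takes tight cycles, Menger's theorem, cylindrical grids and the 2-linkage theorem. Parts (a) and (b) use different families of triangulations.

Lehner~\cite{Lehner} gave a second proof, which only assumes that $U$ contains a subdivision of each planar graph. He routes paths explicitly through three triangular wedges, and obtains the jumps from a recursion that repeatedly thins an uncountable family of embeddings. We recover his theorem in Section~\ref{Remarks}. Krill~\cite{Krill} independently showed that such a graph $U$ is not planar. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} proved a finite, quantitative analogue of Theorem~\ref{Main}(a), again by finding jumps in a triangulated grid.

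We borrow several ideas. Playing uncountably many planar graphs against a countable host goes back to Pach~\cite{Pach}. Permuting disjoint paths by successive exchanges is used in both \cite{HMSTW} and \cite{Lehner}. Our gadgets are grown in a similar way to the simple $k$-paths of \cite{BEGHRW}, and simulating a crossing by a planar gadget is familiar from NP-hardness proofs~\cite{GJS}. The new step is to apply the counting argument to a gadget of width four, before the rest of the planar graph is chosen. The crossings then occur at prescribed places, so no limit, thinning recursion or linkage theorem is needed.

\section{Preliminaries}

Write $\NN=\{1,2,\dots\}$, $\NN_0=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. A graph is \emph{locally finite} if all its degrees are finite. Disjoint paths are vertex-disjoint. An \emph{embedding} of $G$ in $U$ is an injection $V(G)\to V(U)$ that maps edges to edges. As in \cite{HMSTW}, plane drawings may have accumulation points. Thus a graph is planar exactly when all its finite subgraphs are planar~\cite{DS}.

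\section{Forcing a Minor or Subdivision}

Section~\ref{Gadgets} constructs the gadget, Section~\ref{Routing} uses it to permute paths in a grid, and Section~\ref{Proof} deduces Theorems~\ref{LocallyFinite} and~\ref{Main}.

\subsection{Crossover Lemma}
\label{Gadgets}

A \emph{code} is a function $\alpha:\NN_0\to\ZZ_4$ such that $\alpha(n)=n$ for $n\leq 3$, and $\alpha(n+1)=\alpha(n)\pm1$ for all $n$. There are uncountably many codes.

Each code $\alpha$ defines a graph $L_\alpha$ with vertex-set $\NN_0$, in which vertex $n$ has \emph{colour} $\alpha(n)$. Start with the cycle $(0,1,2,3)$, whose vertices are the \emph{terminals}. Then add $n=4,5,\dots$ in turn. The \emph{front} at time $n$ consists of four vertices: the largest vertex less than $n$ of each colour. Join $n$ to the three front vertices with colours $\alpha(n)-1$, $\alpha(n)$ and $\alpha(n)+1$. So $n$ takes the place in the front of the vertex with its own colour.

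The graph $L_\alpha$ has a crossing-free drawing in a disc bounded by the terminal cycle. Indeed, suppose that the front, in colour order, is a cycle bounding an inner face of the drawing so far. Draw $n$ in that face. Then the new front has the same property.

The construction gives two facts for every $n\geq4$.
\begin{enumerate}[(L1)]
\item For each colour $i$, the vertices less than $n$ with colour $i$ form a path from terminal $i$ to the vertex of colour $i$ in the front at time $n$.
\item If $a$ and $c$ are the vertices with colours $\alpha(n)$ and $\alpha(n)+2$ in the front at time $n$, then $(a,n,n+1,c)$ is a path.
\end{enumerate}
For (L2), note that $\alpha(n+1)=\alpha(n)\pm1$, so $n+1$ is joined to both $n$ and $c$.

Let $\phi$ be an embedding of $L_\alpha$ in a graph $U$. A \emph{cross} for $\phi$ is a pair of disjoint paths in $U$, one from $\phi(0)$ to $\phi(2)$ and one from $\phi(1)$ to $\phi(3)$, that together have at most one vertex outside the image of $\phi$. That vertex, if it exists, is the \emph{stray} vertex of the cross.

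\begin{lem}
\label{TwoCodes}
Let $\alpha$ and $\beta$ be distinct codes. Let $\phi$ and $\psi$ be embeddings of $L_\alpha$ and $L_\beta$, respectively, in a graph $U$. If $\phi$ and $\psi$ agree on the terminals, then $U$ has a cross for $\phi$.
\end{lem}

\begin{proof}
Identify $L_\alpha$ with its image, so that $\phi$ is the identity. Let $n$ be minimum such that $\beta(n)\neq\alpha(n)$ or $\psi(n)\neq n$. Then $n\geq4$, and $L_\alpha$ and $L_\beta$ have the same front at time $n$. Name its vertices $a,b,c,d$ so that their colours are
\[\alpha(n),\quad \alpha(n+1),\quad \alpha(n)+2,\quad \alpha(n+1)+2,\]
respectively. By (L1), it suffices to find an $ac$-path and a $bd$-path that are disjoint, have no internal vertex in $\{0,\dots,n-1\}$, and together have at most one vertex outside $L_\alpha$.

Applying (L2) at times $n$, $n+1$ and $n+2$ gives the following paths in $L_\alpha$:
\begin{align*}
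P&=(a,n,n+1,c),\\
Q&=(b,n+1,n+2,d),\\
R&=\begin{cases}
(a,n,n+2,n+3,c)&\text{if }\alpha(n+2)=\alpha(n),\\
(a,n,n+3,n+2,c)&\text{if }\alpha(n+2)=\alpha(n)+2.
\end{cases}
\end{align*}
Let $w:=\psi(n)$. Since $\psi$ is injective, $w\notin\{0,\dots,n-1\}$. Since $\beta(n-1)=\alpha(n-1)$, we have $\beta(n)\in\{\alpha(n),\alpha(n)+2\}$. In either case, $w$ is adjacent in $U$ to $b$ and $d$.

Suppose that $w\neq n$. The only common vertices of $P$ and $R$ are $a,n,c$, so one of these paths avoids $w$. Take that path and $(b,w,d)$.

Now suppose that $w=n$. Then $\beta(n)=\alpha(n)+2$ by the choice of $n$, so $n$ is adjacent in $U$ to $c$. Take $(a,n,c)$ and $Q$.
\end{proof}

The next lemma is the only step that uses the countability of $U$.

\begin{lem}[Crossover Lemma]
\label{Crossover}
For every graph $U$, all but countably many codes $\alpha$ have the following property. For every finite set $F\subseteq V(U)$ and every embedding $\phi$ of $L_\alpha$ in $U-F$, there is a cross for $\phi$ in $U-F$.
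\end{lem}

\begin{proof}
For each finite $F\subseteq V(U)$ and each $\mathbf u\in V(U)^4$, let $A(F,\mathbf u)$ be the set of codes $\beta$ such that some embedding of $L_\beta$ in $U-F$ maps $(0,1,2,3)$ to $\mathbf u$. There are countably many pairs $(F,\mathbf u)$, so only countably many codes are the sole member of some $A(F,\mathbf u)$. Let $\alpha$ be any other code. Given $F$ and $\phi$, let $\mathbf u:=(\phi(0),\dots,\phi(3))$. Then $A(F,\mathbf u)$ contains $\alpha$, and hence also a code $\beta\neq\alpha$. Apply Lemma~\ref{TwoCodes} in $U-F$.
\end{proof}

\subsection{Routing with Crosses}
\label{Routing}

Let $U$ be a graph that contains all planar graphs, and fix a code $\alpha$ with the property in Lemma~\ref{Crossover}. Build a graph $G$ as follows.
\begin{itemize}
\item Start with the square grid on $\NN\times\NN$. For $j\in\NN$, call the column $\{(2j,y):y\in\NN\}$ \emph{lane} $j$.
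\item For all $j,y\in\NN$, draw a new copy $L_{j,y}$ of $L_\alpha$ inside the square with corners
\[(2j,y),\quad(2j+1,y),\quad(2j+1,y+1),\quad(2j,y+1).\]
Add four edges joining its terminals $0,1,2,3$ to these corners, in this order.
\item Split $\NN$ into consecutive intervals $I_1,I_2,\dots$ with $|I_d|=d$. For each $d$, draw a new vertex $z_d$ below the grid, adjacent to $(2j,1)$ for every $j\in I_d$.
\end{itemize}
Since $G$ is planar, we may assume that $G$ is a subgraph of $U$. The \emph{height} of a grid vertex $(x,y)$ is $y$. Every other vertex of $U$ has height $0$.

\begin{lem}
\label{Permute}
Let $h,k\in\NN$, let $\pi$ be a permutation of $[k]$, and let $S\subseteq V(U)$ be a finite set of vertices of height less than $h$. Then for some $h'>h$ there are disjoint paths $P_1,\dots,P_k$ in $U-S$ such that $P_j$ runs from $(2j,h)$ to $(2\pi(j),h')$, and every vertex of $P_j$ except the last has height less than $h'$.
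\end{lem}

\begin{proof}
For the identity, use $k$ vertical edges. If the lemma holds for two permutations (for all $h$ and $S$), then it holds for their composition: find paths for the first, add all but their last vertices to $S$, find paths for the second starting at height $h'$, and concatenate. So we may assume that $\pi$ is the transposition of $i$ and $i+1$.

The graphs $L_{i,y}$ are pairwise disjoint, so $L_{i,y}$ avoids $S$ for some $y\geq h$. Apply Lemma~\ref{Crossover} to $L_{i,y}$ with
\[F:=S\cup\big([2k+1]\times[y+2]\big).\]
We obtain a cross in $U-F$, consisting of a path $X$ from terminal $0$ to terminal $2$ and a path $Y$ from terminal $1$ to terminal $3$. Let $h'$ exceed $y$, and the height of every vertex of the cross, by at least $2$. Start with the vertical paths in lanes $1,\dots,k$ from height $h$ to height $h'$.

These paths can meet the cross only in its stray vertex. Suppose that they do, at $(2j,m)$ say. Then $y+3\leq m\leq h'-2$. In lane $j$, replace this vertex by the detour
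\[(2j+1,m-1),\ (2j+1,m),\ (2j+1,m+1).\]
Now the $k$ paths avoid the cross, and they also avoid $(2i+1,y)$ and $(2i+1,y+1)$. In lanes $i$ and $i+1$, delete the edge between heights $y$ and $y+1$, and insert the two paths
\[(2i,y),\ X,\ (2i+1,y+1),\ (2i+2,y+1)\]
and
\[(2i+2,y),\ (2i+1,y),\ Y,\ (2i,y+1).\]
This gives disjoint paths with the required ends and heights. They avoid $S$, since each of their vertices lies in the cross or has height at least $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
\label{Proof}

We keep the notation of Section~\ref{Routing}.

\begin{proof}[Proof of Theorem~\ref{LocallyFinite}]
Let $H$ be a locally finite graph. List its vertices and edges in one sequence, with each edge after its two ends. We process the list in order, maintaining an integer $h\in\NN$ and a finite subgraph $M$ of $U$ whose vertices have height at most $h$. The graph $M$ consists of:
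\begin{itemize}
\item a subdivision of the processed part of $H$, and
\item for each processed vertex $v$ and each unprocessed edge $e$ incident to $v$, a \emph{loose path} $P_{v,e}$ from the branch vertex of $v$ to a lane vertex of height $h$, called its \emph{tip}.
\end{itemize}
Apart from their first vertices, the loose paths are disjoint from each other and from the subdivision. Branch vertices will have height $0$, so the tips lie in distinct lanes. Initially $M$ is empty and $h=1$.

To process a vertex $v$, choose $d\geq\deg_H(v)$ such that $M$ avoids $z_d$ and every lane indexed by $I_d$. This is possible since $M$ is finite. Make $z_d$ the branch vertex of $v$. Its loose paths go from $z_d$ up $\deg_H(v)$ of these lanes to height $h$.

To process an edge $e=uv$, choose $k$ such that all tips lie in lanes $1,\dots,k$. Choose a permutation $\pi$ of $[k]$ that sends the lanes of the tips of $P_{u,e}$ and $P_{v,e}$ to $1$ and $2$. Apply Lemma~\ref{Permute} with $S=V(M)$ and starting height $h+1$. Extend each loose path, with tip $(2j,h)$ say, by the edge to $(2j,h+1)$ followed by $P_j$. Now $P_{u,e}$ and $P_{v,e}$ end at $(2,h')$ and $(4,h')$. The vertex $(3,h')$ is unused, since the only used vertices of height $h'$ are the new tips. Join the two paths through $(3,h')$ to obtain the path representing $e$, and replace $h$ by $h'$.

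Both steps preserve the stated properties, and neither changes an existing branch vertex or a path representing a processed edge. Hence the union of the subdivisions constructed is a subdivision of $H$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For (b), apply Theorem~\ref{LocallyFinite} to $K_t$. For (a), apply it to the graph on $\NN\times\NN$ with edges $(i,j)(i,j+1)$ for all $i,j$, and $(i,j)(j,i)$ for all $i\neq j$. This graph has maximum degree $3$. The sets $\{i\}\times\NN$ are disjoint, connected and pairwise adjacent, so every subdivision of it has a $K_{\aleph_0}$ minor.
\end{proof}

\section{Final Remarks}
\label{Remarks}

The proof of Theorem~\ref{Main} is complete. We end with two ways to weaken its hypothesis.

\medskip\noindent\textbf{Bounded Degree:}
Let $\Delta\geq7$, and suppose only that $U$ contains all planar graphs of maximum degree at most $\Delta$. Then $U$ contains a subdivision of every graph of maximum degree at most $\Delta$.

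To see this, note that uncountably many codes take at least three steps in the same direction before each change of direction. So $\alpha$ can be chosen among them. Any six consecutive vertices of $L_\alpha$ then include all four colours. Thus the later neighbours of $n$ are among $n+1$, $n+3$, $n+5$ and the next vertex of colour $\alpha(n)$. If every interval $I_d$ is given size $\Delta$, then $G$ has maximum degree at most $\Delta$, and the proof goes through as before.

In particular, planar graphs of maximum degree at most $7$ suffice for Theorem~\ref{Main}(a). The same degree bound is obtained in \cite{HMSTW}, where the graphs are moreover triangulations of the infinite grid. Our argument does not give that refinement.

\medskip\noindent\textbf{Topological Minors:}
The following consequence of Theorem~\ref{LocallyFinite} implies Lehner's strengthening of Theorem~\ref{Main}. Its proof combines the edge blow-up from \cite{Lehner} with a standard argument about vertices that dominate an end.

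\begin{prop}
If a graph $U$ contains a subdivision of every planar graph, then $U$ contains a subdivision of every locally finite graph.
\end{prop}

\begin{proof}
Let $U^*$ be the graph on $V(U)$ in which $u$ and $v$ are adjacent whenever $U$ has infinitely many internally disjoint $uv$-paths. A planar graph stays planar when each edge is replaced by infinitely many paths of length $2$. Hence $U^*$ contains all planar graphs.

Let $H$ be a non-empty locally finite graph. Take infinitely many disjoint copies of $H$, enumerate all their vertices, and make consecutive vertices adjacent. The resulting graph is locally finite and has a spanning 1-way infinite path. By Theorem~\ref{LocallyFinite}, some subgraph $K$ of $U^*$ is a subdivision of it. For each finite $F\subseteq V(U)$, all but finitely many vertices of $K$ lie in one component of $K-F$, and hence in one component $C_F$ of $U-F$.

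Call $u\in V(K)$ \emph{dominating} if, for every finite $F\subseteq V(U)\setminus\{u\}$, there is a path in $U-F$ from $u$ to $V(K)\setminus\{u\}$. Such a vertex $u$ has a neighbour in $C_F$ for every finite $F$ containing $u$: apply the definition to the finite set $\big(F\cup(V(K)\setminus V(C_F))\big)\setminus\{u\}$. So any two dominating vertices are joined in $U$ by a path whose interior is non-empty and avoids any given finite set.

If there are infinitely many dominating vertices, then repeatedly pick an unused one and join it to those picked earlier by such paths. This builds a subdivision of $K_{\aleph_0}$ in $U$, which contains a subdivision of $H$.

Otherwise, $K$ contains a subdivision $K'$ of $H$ with no dominating vertex. For an edge $uv$ of $K'$, let $F$ witness that $u$ is not dominating. Infinitely many internally disjoint $uv$-paths in $U$ have no internal vertex in $F$, and therefore no internal vertex in $K$. Replace the edges of $K'$, one at a time, by such paths with pairwise disjoint interiors. The result is a subdivision of $H$ in $U$.
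\end{proof}

\end{document}
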